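\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\MM}{\operatorname{MM}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
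\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\centering
\vspace*{0.3in}
{\Large\bfseries Information Complexity of Inner Product and Matrix Multiplication via Threshold Averaging\par}
\vspace{0.3in}
\vspace{0.35in}
\textbf{Abstract}\par\medskip
\begin{minipage}{0.94\textwidth}
\setlength{\parindent}{1.5em}
\noindent
Cai and Zhu recently determined, to within an additive constant, the information complexity of inner product and matrix multiplication over finite fields for uniform inputs and every error probability. They derived this from a theorem that converts Shannon entropy into min-entropy by convolution on a group. We give short, self-contained proofs of both theorems, with smaller constants. Each proof cuts a distribution at a threshold and then integrates over the threshold.

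The information bound turns out not to need the convolution theorem. We discard the inputs of large posterior probability, apply Parseval's identity to the rest, and average over the ways of dividing the threshold between Alice and Bob. For binary inner product in dimension \(m\) with error \(\varepsilon\), this gives the lower bound \((1-2\varepsilon)m-2.505\). For matrix multiplication, it reduces the gap between the upper and lower bounds from \(9.544\) to \(5.01\) bits and recovers the exact value at zero error.

For the convolution theorem, we subtract a common threshold from all point probabilities, differentiate, and apply Jensen's inequality once. If \(k\) independent group elements have support sizes at most \(s\) and average Shannon entropy \(\overline H\), then their product takes no value with probability greater than \(2e(1+se^{-k})2^{-\overline H}\).
\end{minipage}
\vfill
\end{titlepage}

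\section{Introduction and Main Results}\label{sec:introduction}

How well can Bob guess an inner product after a conversation that reveals little about the inputs? Suppose that Alice holds \(\bX\), Bob holds \(\bY\), and these vectors are independent and uniform in \(\F_2^m\). The parties run a finite protocol with public and private randomness, and Bob then guesses \(\IP_m(\bX,\bY)=\bX^\T\bY\). Writing \(\Pi\) for the public randomness together with the messages, we measure what the parties learn by the information cost
\[
\IC(\Pi)=I(\bX;\Pi\mid\bY)+I(\bY;\Pi\mid\bX).
\]

Error \(\varepsilon\le1/2\) is achievable at cost \((1-2\varepsilon)m\): a public coin tells Alice to reveal \(\bX\) with probability \(1-2\varepsilon\), and Bob guesses at random if she stays silent. Braverman, Garg, Pankratov, and Weinstein~\cite{BGPW} asked how the optimal cost depends on \(\varepsilon\). Cai and Zhu~\cite{CZ} answered the question by proving that this protocol is optimal to within \(4.772\) bits, and they extended the answer to matrix multiplication. Their proof bounds an exponential moment of Bob's advantage by a point probability of a compound-Poisson sum. That probability is controlled by a new convolution theorem, whose proof uses a dyadic layer decomposition and an entropy inequality on a directed cycle.

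We show that the two theorems have separate and much shorter proofs. The information bound rests on Parseval's identity and one elementary integral. The convolution bound rests on the product rule and Jensen's inequality. We use no result of~\cite{CZ} without proving it.

\subsection{Main results}

\paragraph{Shannon-to-min-entropy conversion.}
Entropies are in bits, and \(x^+=\max\{x,0\}\). For a finitely supported distribution \(P\), put \(\|P\|_\infty=\max_gP(g)\) and \(H_\infty(P)=-\log_2\|P\|_\infty\). On a group, \(Q_1*\cdots*Q_k\) denotes the law of \(Z_1\cdots Z_k\) for independent \(Z_i\sim Q_i\).

\begin{theorem}[Convolution bound]\label{thm:convolution}
Let \(Q_1,\ldots,Q_k\), with \(k\ge1\), be finitely supported distributions on an arbitrary discrete group. Put \(s=\max_i|\supp Q_i|\), \(n=\lfloor\log_2s\rfloor\), and \(\overline H=\frac1k\sum_iH(Q_i)\). Then
\begin{equation}\label{eq:convolution}
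\|Q_1*\cdots*Q_k\|_\infty
\le2e\,(1+se^{-k})\,2^{-\overline H}
\le6e\,\exp\bigl((n\ln2-k)^+\bigr)\,2^{-\overline H}.
\end{equation}
In particular, \(H_\infty(Q_1*\cdots*Q_k)\ge\overline H-4.028\) whenever \(k\ge\lceil n\ln2\rceil\).
\end{theorem}

This is \cite[Theorem~1.1]{CZ} with the constant \(16+8\sqrt2>27.3\) replaced by \(6e<16.4\).

\paragraph{Information complexity of matrix multiplication.}
Fix a prime power \(q\) and integers \(m\ge1\) and \(1\le t\le s\). The inputs are now independent uniform matrices \(\bX\in\F_q^{t\times m}\) and \(\bY\in\F_q^{s\times m}\), and the goal is \(\MM_{t,s,m}(\bX,\bY)=\bX\bY^\T\). Bob's output may depend on \(\bY\), on \(\Pi\), and on his private randomness. Let \(\IC^{\mathrm{av}}(\MM_{t,s,m},\varepsilon)\) be the infimum of \(\IC(\Pi)\) over protocols that err with probability at most \(\varepsilon\) on the random inputs. Define \(\IC^{\mathrm{pw}}(\MM_{t,s,m},\varepsilon)\) in the same way, but with error at most \(\varepsilon\) on each input pair. With \(\bL\) a uniformly random nonzero matrix in \(\F_q^{t\times s}\), set
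\[
\alpha(\varepsilon)=\Bigl(1-\frac{q^{ts}}{q^{ts}-1}\,\varepsilon\Bigr)^+,
\qquad
\kappa=\E\frac t{\rank\bL},
\qquad
\gamma=\frac{1+2/e}{\ln2}<2.505.
\]

\begin{theorem}[Matrix multiplication]\label{thm:matrix}
For every \(\varepsilon\in[0,1]\),
\begin{equation}\label{eq:matrix}
\bigl[\alpha(\varepsilon)mt\log_2q-\gamma\kappa\bigr]^+
\le\IC^{\mathrm{av}}(\MM_{t,s,m},\varepsilon)
\le\IC^{\mathrm{pw}}(\MM_{t,s,m},\varepsilon)
\le\alpha(\varepsilon)mt\log_2q.
\end{equation}
The lower bound remains valid if the output is required to be a function of \(\Pi\). For \(\varepsilon=0\), both complexities equal \(mt\log_2q\).
\end{theorem}

This is \cite[Theorem~1.2]{CZ} with \(\log_2(16+8\sqrt2)>4.77\) replaced by \(\gamma\). Since \(\kappa\le2\) (Lemma~\ref{lem:kappa}), the two sides of \eqref{eq:matrix} are less than \(5.01\) bits apart.

\paragraph{Binary inner product.}
When \(q=2\) and \(t=s=1\), we have \(\kappa=1\), and the theorem reads as follows.

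\begin{corollary}[Binary inner product]\label{cor:binary}
For \(m\ge1\) and \(0\le\varepsilon\le1/2\),
\[
\bigl[(1-2\varepsilon)m-\gamma\bigr]^+
\le\IC^{\mathrm{av}}(\IP_m,\varepsilon)
\le\IC^{\mathrm{pw}}(\IP_m,\varepsilon)
\le(1-2\varepsilon)m.
\]
\end{corollary}

\subsection{Related work}

Apart from the constants, both theorems are due to Cai and Zhu~\cite{CZ}, and we know of no other proof of either. Their passage from inner product to matrices uses a random nonzero linear test, an entropy inequality for random projections in the spirit of Han and Shearer~\cite{Han,CGFS}, and a kernel count to bound \(\kappa\). We keep this reduction, in a condensed form. Our proof of Theorem~\ref{thm:convolution} also starts from a continuous version of their decomposition into nested level sets. It then dispenses with the dyadic scales, their entropy, and the cycle inequality. Cai and Zhu further show that the threshold \(n\ln2\) has the optimal leading coefficient; we do not revisit that example.

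The Parseval estimate for inner product is Lindsey's lemma, which Chor and Goldreich~\cite{CG} applied to sources of high min-entropy. Discarding outcomes with a large likelihood ratio is a standard way to pass from divergence to pointwise bounds. It appears in Braverman's work on interactive information complexity~\cite{Braverman} and in the \(\Omega(m)\) bound for inner product of Braverman and Weinstein~\cite{BW}. Braverman, Garg, Pankratov, and Weinstein~\cite{BGPW} showed that the cost per coordinate tends to one as the error vanishes. Dagan, Filmus, Hatami, and Li~\cite{DFHL} studied the dependence on error for general functions.

The argument closest to our Theorem~\ref{thm:fourier} is that of Sherstov~\cite[Appendix~C]{Sherstov}. He truncates both posteriors at a common level \(\theta\) and bounds what remains by the spectral norm. For inner product, the resulting inequality is nontrivial only when \(\theta<2^{m/2}\), so its leading term is at most \((1-2\varepsilon)m/2\). We instead use the complementary levels \(2^r\) and \(2^{m-r}\) and average over \(r\). This gives the optimal coefficient together with a constant additive loss.

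\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:convolution} proves Theorem~\ref{thm:convolution}. Sections~\ref{sec:prediction} and~\ref{sec:information}, which do not depend on Section~\ref{sec:convolution}, prove Theorem~\ref{thm:matrix}. The bound on \(\kappa\) is in the appendix.

\section{Technical Overview}\label{sec:overview}

\subsection{From prediction to an average of tail probabilities}

Consider binary inner product and condition on a transcript. The inputs remain independent. Let \(f\) and \(g\) be their densities relative to the uniform distribution, so that this transcript costs \(\E\log_2f(\bX)+\E\log_2g(\bY)\) bits. Lindsey's lemma says that Bob gains little from inputs with \(f\) well below \(2^r\) and \(g\) well below \(2^{m-r}\). Thus, for every \(r\), his advantage is at most
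\[
\Pr[\log_2f(\bX)>r]+\Pr[\log_2g(\bY)>m-r]
\]
plus a contribution from densities just below the thresholds. Markov's inequality at a single \(r\) would lose a factor of two when the parties reveal equal amounts. Integrating over \(0\le r\le m\) avoids this loss, because the integral of a tail probability is an expectation. The extra contribution integrates to a constant, because each input lies just below the threshold only for a short range of \(r\).

\subsection{From inner products to matrices}

A linear test of rank \(d\), applied to \(\bX\bY^\T\), is an inner product of length \(dm\). For a random test, the two projected inputs carry on average at most a \(d/t\) fraction of the divergence, so \(d\) cancels from the main term. We state the scalar bound for absolute values of Fourier coefficients. Bob's output then enters only as a factor of modulus one, and no decoder has to be constructed or derandomized.

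\subsection{Lowering the factors of a convolution}

Replace each \(Q_i\) by \((Q_i-\tau)^+\). As \(\tau\) grows, the value of the convolution at a given point falls from its true value to zero. The rate of decrease is exponentially small in the total mass removed. Both the removed mass and the entropy are expectations over a random atom, so Jensen's inequality compares them directly. After integration in \(\tau\), each atom contributes its own probability, and these contributions sum to a constant.

\section{Preliminaries}\label{sec:preliminaries}

For a random variable \(Z\) with law \(P_Z\) on a specified finite set \(\mathcal Z\), we write
\[
\Delta(Z)=\log_2|\mathcal Z|-H(Z)=\E\log_2\bigl(|\mathcal Z|P_Z(Z)\bigr)\ge0
\]
for its Kullback--Leibler divergence from the uniform distribution on \(\mathcal Z\).

For two vectors or two matrices of the same shape over \(\F_q\), let \(\langle\cdot,\cdot\rangle\) be the sum of the products of corresponding entries. Fix a nontrivial additive character \(\psi\) of \(\F_q\); for \(q=2\), this is \(\psi(b)=(-1)^b\). For \(u:\F_q^m\to\mathbb R\), define \(\widehat u(\by)=\sum_{\bx}u(\bx)\psi(\langle\bx,\by\rangle)\). We use character orthogonality and Parseval's identity in the forms
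\begin{equation}\label{eq:parseval}
\sum_{\by\in\F_q^m}\psi(\langle\bx,\by\rangle)=q^m\1_{\{\bx=\boldsymbol0\}},
\qquad
\|\widehat u\|_2=q^{m/2}\|u\|_2,
\end{equation}
where the norms refer to counting measure.

\section{Shannon-to-Min-Entropy Conversion by Lowering a Threshold}\label{sec:convolution}

Let \(Q_1,\ldots,Q_k\) be as in Theorem~\ref{thm:convolution}. In this section, an argument of \(Q_i\) always ranges over \(\supp Q_i\). For \(\tau\ge0\), define
\[
\varphi_i(\tau)=\sum_z\min\{Q_i(z),\tau\},
\qquad
\varphi(\tau)=\sum_{i=1}^k\varphi_i(\tau),
\qquad
\tau_*=\min_i\|Q_i\|_\infty.
\]
Thus \((Q_i-\tau)^+\) has total mass \(1-\varphi_i(\tau)\). We first bound the convolution in terms of \(\varphi\), and then compare \(\varphi\) with the entropy.

\subsection{Two estimates for the removed mass}

\begin{lemma}[Threshold integral]\label{lem:integral}
We have \(\displaystyle\|Q_1*\cdots*Q_k\|_\infty\le ek\int_0^{\tau_*}e^{-\varphi(\tau)}\,d\tau\).
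\end{lemma}

\begin{proof}
Fix a group element \(g\), and let
\[
F(\tau)=\sum_{z_1\cdots z_k=g}\ \prod_{i=1}^k\bigl(Q_i(z_i)-\tau\bigr)^+.
\]
This function is continuous and piecewise polynomial, with \(F(0)=(Q_1*\cdots*Q_k)(g)\) and \(F(\tau_*)=0\). Except at finitely many points, the product rule gives
\[
-F'(\tau)=\sum_{i=1}^k\ \sum_{z_1\cdots z_k=g}\1_{\{Q_i(z_i)>\tau\}}\prod_{j\ne i}\bigl(Q_j(z_j)-\tau\bigr)^+.
\]
The equation \(z_1\cdots z_k=g\) determines \(z_i\) from the other coordinates. Hence the \(i\)-th inner sum is at most
\[
\prod_{j\ne i}\bigl(1-\varphi_j(\tau)\bigr)\le e^{\varphi_i(\tau)-\varphi(\tau)}\le e^{1-\varphi(\tau)}.
\]
Summing over \(i\) and integrating from \(0\) to \(\tau_*\) proves the lemma.
\end{proof}

\begin{lemma}[Removed mass and entropy]\label{lem:jensen}
For every \(\tau\ge0\),
\[
2^{\overline H}e^{-\varphi(\tau)}\le se^{-k}+\frac1k\sum_{i=1}^k\sum_ze^{-k\tau/Q_i(z)}.
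\]
\end{lemma}

\begin{proof}
Choose an index \(J\) uniformly from \(\{1,\ldots,k\}\), draw \(Z\sim Q_J\), and put \(\xi=Q_J(Z)\). Then \(\E\ln(1/\xi)=\overline H\ln2\) and \(k\,\E\min\{1,\tau/\xi\}=\varphi(\tau)\). By convexity of the exponential,
\[
2^{\overline H}e^{-\varphi(\tau)}
\le\E\bigl[\xi^{-1}e^{-k\min\{1,\tau/\xi\}}\bigr]
=\frac1k\sum_{i=1}^k\sum_ze^{-k\min\{1,\tau/Q_i(z)\}}.
\]
Each summand is at most \(e^{-k}+e^{-k\tau/Q_i(z)}\), and each support has at most \(s\) points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convolution}}

\begin{proof}
If \(2\tau\le\tau_*\), then the largest atom of \(Q_i\) contributes \(2\tau\) to \(\varphi_i(2\tau)\) and \(\tau\) to \(\varphi_i(\tau)\). The other contributions are nondecreasing in \(\tau\), so \(\varphi(2\tau)\ge\varphi(\tau)+k\tau\). We substitute \(2\tau\) for \(\tau\) in Lemma~\ref{lem:integral} and then apply Lemma~\ref{lem:jensen}:
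\begin{align*}
2^{\overline H}\|Q_1*\cdots*Q_k\|_\infty
&\le2ek\int_0^{\tau_*/2}e^{-k\tau}\,2^{\overline H}e^{-\varphi(\tau)}\,d\tau\\
&\le2e\Bigl(se^{-k}\int_0^\infty ke^{-k\tau}\,d\tau+\sum_{i=1}^k\sum_z\int_0^\infty e^{-k\tau/Q_i(z)}\,d\tau\Bigr)\\
&=2e\Bigl(se^{-k}+\sum_{i=1}^k\sum_z\frac{Q_i(z)}k\Bigr)
=2e\,(se^{-k}+1).
\end{align*}
Since \(s<2^{n+1}\), we have \(1+se^{-k}\le3\exp((n\ln2-k)^+)\), which completes \eqref{eq:convolution}. The last assertion follows from \(\log_2(6e)<4.028\).
\end{proof}

\section{Inner-Product Prediction by Averaging a Threshold}\label{sec:prediction}

The next inequality is the core of the information bound. For \(q=2\), the quantity \(|\widehat P_{\bX}(\by)|\) is the largest possible value of \(1-2\eta\), where \(\eta\) is the error of a guess for \(\langle\bX,\by\rangle\).

\begin{theorem}[Fourier prediction bound]\label{thm:fourier}
For independent random vectors \(\bX,\bY\in\F_q^m\) with arbitrary distributions,
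\[
m\log_2q\cdot\E\bigl|\widehat P_{\bX}(\bY)\bigr|\le\Delta(\bX)+\Delta(\bY)+\gamma.
\]
\end{theorem}

\begin{proof}
Write \(N=m\log_2q\), \(\beta=\E|\widehat P_{\bX}(\bY)|\), \(f=2^NP_{\bX}\), and \(g=2^NP_{\bY}\). For \(0\le r\le N\), truncate the two distributions to
\[
u=P_{\bX}\1_{\{f\le2^r\}},
\qquad
v=P_{\bY}\1_{\{g\le2^{N-r}\}}.
\]
We have \(|\widehat P_{\bX}|\le1\) and \(|\widehat P_{\bX}-\widehat u|\le\Pr[f(\bX)>2^r]\) everywhere. Therefore
\[
\beta\le\Pr[f(\bX)>2^r]+\Pr[g(\bY)>2^{N-r}]+\sum_{\by}v(\by)|\widehat u(\by)|.
\]
By Cauchy--Schwarz, Parseval, and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:lindsey}
\sum_{\by}v(\by)|\widehat u(\by)|
\le2^{N/2}\|u\|_2\|v\|_2
\le\tfrac12\,2^{N-r}\|u\|_2^2+\tfrac12\,2^r\|v\|_2^2.
\end{equation}
Here \(2^{N-r}\|u\|_2^2=\E[2^{-r}f(\bX)\1_{\{f(\bX)\le2^r\}}]\), and the same identity holds with \(u,f(\bX),r\) replaced by \(v,g(\bY),N-r\). Setting \(w(\lambda)=\lambda/2\) for \(\lambda\le1\) and \(w(\lambda)=1\) for \(\lambda>1\), we obtain
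\begin{equation}\label{eq:one-threshold}
\beta\le\E\,w\bigl(2^{-r}f(\bX)\bigr)+\E\,w\bigl(2^{-(N-r)}g(\bY)\bigr).
\end{equation}

Now integrate over \(r\in[0,N]\). For every \(\lambda>0\),
\[
\int_0^\infty w(2^{-r}\lambda)\,dr=(\log_2\lambda)^++\frac{\min\{\lambda,1\}}{2\ln2},
\]
so \eqref{eq:one-threshold} yields
\[
N\beta\le\E(\log_2f(\bX))^++\E(\log_2g(\bY))^++\frac1{\ln2}.
\]
Finally, the elementary bound \(\lambda\ln(1/\lambda)\le1/e\) gives
\[
\E(\log_2f(\bX))^+
=\Delta(\bX)+2^{-N}\sum_{\bx:\,0<f(\bx)<1}f(\bx)\log_2\frac1{f(\bx)}
\le\Delta(\bX)+\frac1{e\ln2},
\]
and likewise for \(\bY\). The three constants add up to \(\gamma\).
\end{proof}

\section{Information Complexity}\label{sec:information}

We record two standard facts, one about protocols and one about entropy. We then extend Theorem~\ref{thm:fourier} to matrices by the random test of~\cite{CZ} and average over transcripts.

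\subsection{Conditioning on a transcript}

A subscript \(\pi\) indicates that a quantity is computed conditionally on \(\Pi=\pi\).

\begin{lemma}[Rectangle property]\label{lem:rectangle}
Run a protocol on independent uniform inputs \(\bX,\bY\), and let \(\bW\) be Bob's output. Conditionally on \(\Pi\), the input \(\bX\) is independent of \((\bY,\bW)\). Moreover,
\[
\IC(\Pi)=\E_{\pi}\bigl[\Delta_\pi(\bX)+\Delta_\pi(\bY)\bigr].
\]
\end{lemma}

\begin{proof}
Fix the public randomness, and let \(R_A,R_B\) be the private random strings. A given sequence of messages occurs exactly when each party would send its own messages in reply to the earlier ones. This is the intersection of a condition on \((\bX,R_A)\) with a condition on \((\bY,R_B)\). These two independent pairs therefore stay independent given \(\Pi\). The first assertion follows because \(\bW\) is a function of \((\bY,R_B,\Pi)\). Consequently, \(I(\bX;\Pi\mid\bY)=H(\bX)-H(\bX\mid\Pi)=\E_\pi\Delta_\pi(\bX)\), and the same holds with the inputs exchanged.
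\end{proof}

\subsection{Entropy in a random basis}

\begin{lemma}[Han's inequality in a random basis]\label{lem:han}
Let \(\bZ\in\F_q^{t\times m}\) be a random matrix, and let \(1\le d\le t\). For each ordered basis \(\ba=(\ba_1,\ldots,\ba_t)\) of \(\F_q^t\), regard \((\ba_1^\T\bZ,\ldots,\ba_d^\T\bZ)\) as a random vector in \(\F_q^{dm}\). Averaging uniformly over ordered bases,
\[
\E_{\ba}\,\Delta(\ba_1^\T\bZ,\ldots,\ba_d^\T\bZ)\le\frac dt\,\Delta(\bZ).
\]
\end{lemma}

\begin{proof}
Let \(h_i=\E_{\ba}H(\ba_i^\T\bZ\mid\ba_1^\T\bZ,\ldots,\ba_{i-1}^\T\bZ)\). The chain rule gives \(h_1+\cdots+h_t=H(\bZ)\). The basis vectors are exchangeable, so removing \(\ba_1^\T\bZ\) from the conditioning in \(h_{i+1}\) gives \(h_i\). Hence \(h_{i+1}\le h_i\), and \(h_1+\cdots+h_d\ge\frac dtH(\bZ)\). Subtract both sides from \(dm\log_2q\).
\end{proof}

\subsection{Proof of the matrix bound}

\begin{proposition}[Matrix prediction]\label{prop:matrix}
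Let \(t\le s\), and let \(\bX\in\F_q^{t\times m}\) be independent of the pair \((\bY,\bW)\in\F_q^{s\times m}\times\F_q^{t\times s}\). If \(\eta=\Pr[\bW\ne\bX\bY^\T]\), then
\begin{equation}\label{eq:matrix-prediction}
\Delta(\bX)+\Delta(\bY)\ge\Bigl(1-\frac{q^{ts}}{q^{ts}-1}\,\eta\Bigr)mt\log_2q-\gamma\kappa.
\end{equation}
If \(\eta=0\), the term \(\gamma\kappa\) can be omitted.
\end{proposition}

\begin{proof}
Let \(\bL\) be a uniform nonzero \(t\times s\) matrix, independent of \((\bX,\bY,\bW)\). By \eqref{eq:parseval}, the average of \(\psi(\langle\bL,\boldsymbol E\rangle)\) is \(1\) for \(\boldsymbol E=\boldsymbol0\) and \(-1/(q^{ts}-1)\) for any other \(\boldsymbol E\). Thus
\begin{equation}\label{eq:test}
1-\frac{q^{ts}}{q^{ts}-1}\,\eta=\E\,\psi\bigl(\langle\bL,\bX\bY^\T-\bW\rangle\bigr).
\end{equation}
We may sample \(\bL\) by drawing its rank \(d\), independently drawing uniform ordered bases \(\ba\) of \(\F_q^t\) and \(\bb\) of \(\F_q^s\), and setting \(\bL=\sum_{i\le d}\ba_i\bb_i^\T\). Indeed, the law of this sum is invariant under invertible row and column operations, which act transitively on the matrices of rank \(d\).

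Fix \(d,\ba,\bb\). The vectors \(\bX'=(\ba_i^\T\bX)_{i\le d}\) and \(\bY'=(\bb_i^\T\bY)_{i\le d}\) in \(\F_q^{dm}\) satisfy \(\langle\bL,\bX\bY^\T\rangle=\langle\bX',\bY'\rangle\). Taking the expectation over \(\bX\) first and applying Theorem~\ref{thm:fourier}, we get
\begin{align*}
\bigl|\E\,\psi\bigl(\langle\bL,\bX\bY^\T-\bW\rangle\bigr)\bigr|
&=\bigl|\E\bigl[\widehat P_{\bX'}(\bY')\,\psi(-\langle\bL,\bW\rangle)\bigr]\bigr|\\
&\le\E\bigl|\widehat P_{\bX'}(\bY')\bigr|
\le\frac{\Delta(\bX')+\Delta(\bY')+\gamma}{dm\log_2q}.
\end{align*}
Average over \(\ba\) and \(\bb\) using Lemma~\ref{lem:han}, and then over \(d\). Together with \eqref{eq:test}, this gives
\[
\Bigl(1-\frac{q^{ts}}{q^{ts}-1}\,\eta\Bigr)m\log_2q
\le\frac{\Delta(\bX)}t+\frac{\Delta(\bY)}s+\gamma\,\E\frac1d.
\]
Multiplying by \(t\) and using \(t\le s\) proves \eqref{eq:matrix-prediction}.

For \(\eta=0\), we use the standard tensor power trick. Take \(\ell\) independent copies \((\bX_j,\bY_j,\bW_j)\), and form the block matrices \(\bX^*=[\bX_1\,\cdots\,\bX_\ell]\) and \(\bY^*=[\bY_1\,\cdots\,\bY_\ell]\). Then \(\bX^*(\bY^*)^\T=\sum_j\bW_j\) almost surely. Since \(\kappa\) does not depend on \(m\), inequality \eqref{eq:matrix-prediction} with \(\ell m\) columns gives \(\ell(\Delta(\bX)+\Delta(\bY))\ge\ell mt\log_2q-\gamma\kappa\). Divide by \(\ell\) and let \(\ell\to\infty\).
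\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Take a protocol with average error at most \(\varepsilon\), and let \(\eta_\pi\) be its error conditional on \(\Pi=\pi\). By Lemma~\ref{lem:rectangle}, Proposition~\ref{prop:matrix} applies under this conditioning, and the left side of \eqref{eq:matrix-prediction} averages to \(\IC(\Pi)\). Since \(\E_\pi\eta_\pi\le\varepsilon\) and \(\IC(\Pi)\ge0\), the lower bound in \eqref{eq:matrix} follows. If \(\varepsilon=0\), then \(\eta_\pi=0\) almost surely, so \(\IC(\Pi)\ge mt\log_2q\). Requiring pointwise error, or an output that is a function of \(\Pi\), only restricts the class of protocols.

For the upper bound, a public coin tells Alice to send \(\bX\) with probability \(\alpha(\varepsilon)\), in which case Bob outputs \(\bX\bY^\T\). If she sends nothing, he outputs a uniformly random matrix. The error on each input pair is \((1-\alpha(\varepsilon))(1-q^{-ts})\le\varepsilon\), and the information cost is \(\alpha(\varepsilon)mt\log_2q\). As \(\alpha(0)=1\), this also matches the lower bound at zero error.
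\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both theorems of Cai and Zhu follow from integrating a simple estimate over a threshold, and neither is needed to prove the other. The proofs also show how little structure is involved. Theorem~\ref{thm:convolution} uses the group law only to recover one factor from the product and the remaining factors. Theorem~\ref{thm:fourier} uses only that the character matrix has entries of modulus one and satisfies the spectral bound in \eqref{eq:lindsey}. We have not tried to optimize the constants, and the exact information complexity at positive error remains open.

\appendix

\section{The Reciprocal-Rank Bound}\label{sec:kappa}

The following estimate from~\cite{CZ} is needed only to express the gap in \eqref{eq:matrix} as an absolute constant.

\begin{lemma}[Reciprocal rank]\label{lem:kappa}
If \(1\le t\le s\), then \(\kappa\le2\).
\end{lemma}

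\begin{proof}
For \(d=\rank\bL\ge1\), we have \(t/d\le1+(t-d)\le q^{t-d}\). The last quantity counts the vectors \(\ba\in\F_q^t\) with \(\ba^\T\bL=\boldsymbol0\). A fixed nonzero \(\ba\) has this property with probability \((q^{(t-1)s}-1)/(q^{ts}-1)\le q^{-s}\). Therefore \(\kappa\le1+(q^t-1)q^{-s}\le2\).
\end{proof}

\end{document}
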